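\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\su}{\mathfrak{su}}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Surgery and Excision for Furuta--Ohta Invariants\\ without Neck-Stretching}
\author{Claude}
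\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Ma's surgery and excision formulae for the Furuta--Ohta invariant of an admissible homology $S^1\times S^3$. The proof takes place on compact $4$-manifolds with boundary $T^3$. We deform the condition that two connections agree on the boundary, and the sign of the Chern--Simons functional controls the solutions throughout. The degenerate flat connections on $T^3$ are dealt with by an explicit map of $3\times3$ matrices. No analysis on cylindrical ends is used.
\end{abstract}

\tableofcontents

\section{Introduction}

The Casson invariant counts flat $SU(2)$-connections on a homology sphere, and it is computable because of its behavior under Dehn surgery and splicing. Furuta and Ohta \cite{FO} introduced a four-dimensional analogue $\lambda_{FO}$, conjecturally equivalent to the Seiberg--Witten invariant of Mrowka--Ruberman--Saveliev \cite{MRS}. Ma \cite{Ma} proved that $\lambda_{FO}$ obeys similar rules under surgery and excision along tori. The aim of this paper is to give a much shorter proof of both results.

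\begin{dfn}
A closed oriented smooth $4$-manifold $X$ with the integral homology of $S^1\times S^3$ is \emph{admissible} if $H^1(X;\C_\rho)=0$ for every non-trivial character $\rho:\pi_1(X)\to U(1)$.
\end{dfn}

Fix a generator $1_X\in H^1(X;\Z)$. Let $\#\M^*(X)$ be the signed count, after a small generic perturbation, of irreducible anti-self-dual connections on the trivial $SU(2)$-bundle. Then $\lambda_{FO}(X)=\frac14\#\M^*(X)$; see \cite{FO,RS}.

An embedded torus $\cT\subset X$ is \emph{essential} if $H_1(\cT;\Z)\to H_1(X;\Z)$ is onto. The complement $M$ of a tubular neighborhood has the homology of $N=D^2\times T^2$. Choose a basis $\mu,\lambda,\gamma$ of $H_1(\partial M;\Z)$ in which $\mu$ is the meridian, $\lambda$ is null-homologous in $M$, and $1_X(\gamma)=1$. Let $X_{p,q}=M\cup N$, where $\partial D^2$ is glued to $p\mu+q\lambda$. On $X_{0,1}$ let $E_0$ be the $SO(3)$-bundle with $p_1=0$ whose class $w_2=w_{\cT}$ is dual to the core torus of $N$. Write $D^0_{w_\cT}(X_{0,1})$ for the signed count of irreducible anti-self-dual connections on $E_0$, modulo all automorphisms of $E_0$.

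\begin{thm}[Ma]\label{surgery}
Let $\cT$ be an essential torus in an admissible $X$. For every $q\in\Z$ the manifold $X_{1,q}$ is admissible, and
\[
\lambda_{FO}(X_{1,q})=\lambda_{FO}(X)+q\,D^0_{w_\cT}(X_{0,1}).
\]
\end{thm}

Here $1_X$ induces the homology orientations of $X_{1,q}$ and $X_{0,1}$, as specified in Section \ref{s:surgery}.

For excision, take two such complements $M_1\subset X_1$ and $M_2\subset X_2$, and an orientation-reversing diffeomorphism $\varphi:\partial M_2\to\partial M_1$. Put $X_1\#_\varphi X_2=M_1\cup_\varphi M_2$. Let $X_{1,\varphi}$ be obtained from this manifold by replacing $M_2$ with $N$, so that $\partial D^2$ takes the place of the curve $\lambda_2$. Define $X_{2,\varphi}$ symmetrically.

\begin{thm}[Ma]\label{excision}
If $X_1\#_\varphi X_2$ is an admissible homology $S^1\times S^3$, then so are $X_{1,\varphi}$ and $X_{2,\varphi}$, and with the induced homology orientations
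\[
\lambda_{FO}(X_1\#_\varphi X_2)=\lambda_{FO}(X_{1,\varphi})+\lambda_{FO}(X_{2,\varphi}).
\]
\end{thm}

The proof in \cite{Ma} stretches a neck along $T^3$. It needs holonomy perturbations on a cylindrical end, a \L ojasiewicz argument for the existence of limits, the center manifolds of Morgan--Mrowka--Ruberman \cite{MMR}, a description of the bifurcations from the reducible locus, and a gluing theorem. We use none of these. In particular we neither use nor reprove the results of \cite{Ma} on moduli spaces over non-compact manifolds.

Our starting point is that an instanton on $M_1$ has boundary value in $\{\cs\ge0\}$, while an instanton on $M_2$ has boundary value in $\{\cs\le0\}$. We may therefore deform the equation that matches the two boundary values, provided these inequalities survive. Two explicit deformations suffice. The first removes the solutions that are central on $T^3$. The second separates the equations on the two sides, so that each side contributes a curve in the torus of flat $U(1)$-connections on $T^3$. Beyond the definition of the invariants, we quote only the slice theorem, the linear Atiyah--Patodi--Singer theory, Fredholm degree, and Donaldson's orientation theorem.

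Several ideas are borrowed. Reading both formulae as intersection numbers with planes in the character variety of $T^3$, and comparing the planes by a homology, is Ma's argument; its three-dimensional ancestor is due to Casson and Floer (see \cite{BD}). The cubic model at a central connection and its stable set come from Gompf--Mrowka \cite{GM}, and Ma also counts dimensions against that set. Controlling a fiber product by the sign of an action functional is the principle behind Lipyanskiy's semi-infinite cycles \cite{Li}. Manolescu \cite{Man} deforms boundary conditions in his gluing theorem for Bauer--Furuta invariants. What we add is the deformation of Section \ref{s:central}, and the observation that in charge zero it allows these ideas to replace the analysis on the ends.

\subsection*{Outline}
Section \ref{s:prelim} sets up the moduli problem and its linear theory. Section \ref{s:central} removes the central boundary values. Section \ref{s:split} proves a splitting formula along $T^3$. Sections \ref{s:surgery} and \ref{s:excision} deduce the two theorems.

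\section{Moduli Spaces over Compact $4$-Manifolds}\label{s:prelim}

\subsection{Counting Instantons}\label{ss:degree}

Let $s$ be a Fredholm section of index zero of a Hilbert bundle over a Hilbert manifold, with compact zero set and oriented determinant line. Its \emph{degree} is the signed number of zeros of a small generic perturbation of finite rank. Fredholm maps are locally proper, so these zeros lie close to those of $s$. The degree depends only on $s$ near its zero set, and is invariant under Fredholm homotopies with compact zero set. If $s=(s',s'')$ with $s''$ transverse to zero, it equals the degree of $s'$ on $\{s''=0\}$. We allow a homotopy to contain a term which is only continuous, provided that it involves finitely many coordinates of the domain and the target. Local properness persists, so such a term can be replaced by a close smooth approximation.

On a bundle with $p_1=0$, anti-self-dual connections are flat. On an admissible $X$ the irreducible flat connections stay away from the reducible ones, and the perturbations used to define $\lambda_{FO}$ are small compact perturbations of $A\mapsto F_A^+$ \cite{FO,RS}. Thus $\#\M^*(X)$ is the degree of this section. The same holds for $D^0_{w_\cT}$.

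By elliptic regularity the degree does not depend on the Sobolev completion. We use connections of class $L^2_{5/4}$ and gauge transformations of class $L^2_{9/4}$. Gauge transformations are then continuous, while curvatures lie in $L^2_{1/4}$ and can be cut and reassembled freely along a hypersurface.

Signs are given by Donaldson's theorem \cite{Don}. The determinant line of $D_A=d_A^*\oplus d_A^+$ is orientable over the space of all connections, invariantly under gauge transformations of determinant one. At an abelian connection $D_A$ splits into a real diagonal part and a complex off-diagonal part. The orientation is normalized there by the homology orientation on the first part and the complex orientation on the second.

\subsection{Flat Connections over $T^3$}

Let $Y$ be a flat $3$-torus, and let $M$ be a compact oriented $4$-manifold with a product collar and $Y=-\partial M$. Let $r:\A(M)\to\A(Y)$ restrict connections on the trivial $SU(2)$-bundle. By gauge transformations of $Y$ we mean those of degree zero, which are exactly those that extend over $M$. Normalize the Chern--Simons functional so that it vanishes at the product connection and, for flat $\Gamma$,
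\begin{equation}\label{cs}
\cs(\Gamma+a)=\cs(\Gamma)+\int_Y\langle a\wedge d_\Gamma a\rangle+\tfrac13\langle a\wedge[a\wedge a]\rangle .
\end{equation}
Stokes' theorem gives
\begin{equation}\label{energy}
\cs(rA)=\|F_A^-\|_{L^2}^2-\|F_A^+\|_{L^2}^2 .
\end{equation}

Put $\mathbf i=\diag(i,-i)$ and $\Gamma_\theta=d+\theta\,\mathbf i$, where $\theta\in H^1(Y;\R)$ is a constant form. A \emph{flat} connection on $Y$ will always mean one with $\cs=0$, that is, a gauge transform of some $\Gamma_\theta$. Let
\[
\cR=H^1(Y;\R)/H^1(Y;2\pi\Z).
\]
The eight points of $\cR$ with $2\theta=0$ are \emph{central}, and a superscript $\circ$ on a subset of $\cR$ means that they are removed. Write $\ad\Gamma_\theta=\R\oplus L_\theta$. For non-central $\theta$ we have $H^*(Y;L_\theta)=0$. The gauge transformations carrying such a $\Gamma_\theta$ to some $\Gamma_{\theta'}$ are the harmonic maps $Y\to U(1)$ and their products with the Weyl element, which sends $\theta$ to $-\theta$.

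For flat $\Gamma$, let $V_\Gamma=V_\Gamma^+\oplus V_\Gamma^-$ be the sum of the positive and negative spectral subspaces of $*d_\Gamma$, with projections $\Pi^\pm$. The norm $|b|^2=\langle b,|{*d_\Gamma}|\,b\rangle_{L^2}$ on $V_\Gamma$ is equivalent to the $L^2_{1/2}$ norm. It dominates the $L^3$ norm, so the cubic term of \eqref{cs} is a bounded trilinear form. The quadratic term is $|b_+|^2-|b_-|^2$. The slice theorem gives two kinds of charts.

\begin{itemize}
\item Near the non-central flat connections, every connection is uniquely $\Gamma+b$, with $\Gamma$ flat and $b\in V_\Gamma$ small. This is because $H^1(Y;\ad\Gamma_\theta)=H^1(Y;\R)\,\mathbf i$ is tangent to the family $\Gamma_\theta$.
\item Near the orbit of a central $\Gamma_c$, every connection is a gauge transform of $\Gamma_c+\xi+b$, with $b\in V_{\Gamma_c}$ and $\xi\in H^1(Y;\R)\otimes\su(2)$ small. The pair $(\xi,b)$ is unique up to conjugation by $SU(2)$. We regard $\xi$ as a $3\times3$ matrix. The connection is flat exactly when $b=0$ and $\xi$ has rank at most one.
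\end{itemize}

In the second chart $[\xi\wedge\xi]$ is harmonic, so \eqref{cs} has no term linear in $b$. Orienting $\su(2)$ suitably, we get
\begin{equation}\label{cubic}
\cs(\Gamma_c+\xi+b)=\kappa\det\xi+|b_+|^2-|b_-|^2+E(\xi,b),
\end{equation}
where $\kappa>0$ and $E$ is a sum of bounded trilinear terms in $(\xi,b,b)$ and $(b,b,b)$.

\subsection{Torus Complements}

From now on $M$ is the complement of an essential torus in an admissible manifold. This includes $N$, which is such a complement in $S^1\times S^3$. The map $H_1(Y;\Z)\to H_1(M;\Z)$ is onto, with kernel generated by $\lambda$. So the points of $\cR$ that extend over $M$ form a $2$-torus $P_M=\{\theta(\lambda)\in2\pi\Z\}$. Put
\[
\Sigma_M=\{\theta\in P_M^\circ: H^1(M;L_\theta)\neq0\}.
\]
When there are two complements $M_1,M_2$ we write $P_i$ and $\Sigma_i$.

\begin{lem}\label{mv}
Suppose $X=M_1\cup_Y M_2$ is a homology $S^1\times S^3$. For every non-trivial character $\rho$ of $\pi_1(X)$,
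\[
H^1(X;\C_\rho)=H^1(M_1;\C_\rho)\oplus H^1(M_2;\C_\rho),
\]
and a summand with $M_i=N$ vanishes. If $X$ is admissible, then $\Sigma_1$ and $\Sigma_2$ miss the circle $P_1\cap P_2$.
\end{lem}

\begin{proof}
The character is non-trivial on $Y$, and a torus has no cohomology with coefficients in a non-trivial character. Apply the Mayer--Vietoris sequence.
\end{proof}

The set $\Sigma_M$ is cut out of $P_M^\circ$ by the minors of a matrix of Laurent polynomials, and by the lemma it is not all of $P_M^\circ$. Hence it is a finite union of points and arcs.

\begin{lem}\label{abelian}
Every representation $\pi_1(M)\to SU(2)$ close to a central one is abelian.
\end{lem}

\begin{proof}
We use Zassenhaus' commutator estimate. After twisting, assume that $\rho$ is close to the trivial representation. Let $\pi=\pi_1(M)$ and $\pi'=[\pi,\pi]$. The group $\pi/[\pi,\pi']$ is generated by its center and the commuting elements $\mu,\gamma$. It is therefore abelian, so $\pi'=[\pi,\pi']$.

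Let $g_i$ be finitely many generators of $\pi$, and put $c_{ij}=[g_i,g_j]$. Write each $c_{ij}$ as a product of commutators $[g,h]$ with $h\in\pi'$, and each such $h$ as a product of conjugates of the $c_{kl}^{\pm1}$. Set $\epsilon=\max\|\rho(g_i)-1\|$ and $\eta=\max\|\rho(c_{ij})-1\|$. Since $\|[u,v]-1\|\le2\|u-1\|\|v-1\|$ for unitary matrices, we get $\eta\le C\epsilon\eta$ with $C$ independent of $\rho$. So $\eta=0$ when $\epsilon$ is small.
\end{proof}

\subsection{The Linear Theory}\label{ss:linear}

All linearizations are taken \emph{modulo gauge}: we restrict to a slice, and count the Lie algebra of the stabilizer as part of the cokernel. For a connection $A$ on $M$ with flat boundary value, put
\[
S_A(a)=(d_A^+a,\ \Pi^+ra).
\]

\begin{lem}\label{aps}
Modulo gauge, $S_A$ is Fredholm and $\Pi^-r$ is compact on $\ker d_A^+$.
\end{lem}

\begin{proof}
Changing the connection changes these operators by compact ones, so it is enough to treat ordinary $1$-forms. The first assertion is then the Atiyah--Patodi--Singer boundary value problem, in the form given in \cite[Proposition 2]{Kh}. Its deduction from \cite[Section 17]{KM} is valid in $L^2_1$ and $L^2_2$, hence in $L^2_{5/4}$ by interpolation. For the second assertion, the coexact part of a solution satisfies $\dot b=*db$ on the collar. Thus $\Pi^-b(0)=e^{\epsilon*d}\,\Pi^-b(-\epsilon)$, and this operator is smoothing.
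\end{proof}

Now let $X=M_1\cup_Y M_2$ with $Y=-\partial M_1=\partial M_2$. Everything said about $M$ applies to $M_1$, and also to $M_2$ after changing the sign of $\cs$ and exchanging $V^+$ with $V^-$. Let $\G$ be the group of pairs of gauge transformations that agree on $Y$. On the irreducible part of $(\A(M_1)\times\A(M_2))/\G$ consider the section
\begin{equation}\label{pair}
\big(F^+_{A_1},\ F^+_{A_2},\ rA_1-rA_2\big).
\end{equation}
The last component is a submersion. A pair on which it vanishes can be made to have equal normal components as well, by a gauge transformation that is trivial on $Y$. The pair is then an $L^2_{5/4}$ connection on $X$, well defined up to gauge. So for admissible $X$ the degree of \eqref{pair} is $\#\M^*(X)$.

We shall deform the last component of \eqref{pair}. Its exact part is always absorbed by letting gauge transformations differ on $Y$. After this, and up to compact operators and finite-dimensional summands, every linearization that occurs has the form
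\begin{equation}\label{family}
\big(d^+a_1,\ d^+a_2,\ \Pi^+(\alpha_1ra_1-\beta_2ra_2),\ \Pi^-(\beta_1ra_1-\alpha_2ra_2)\big),
\qquad \alpha_i>0,\ \beta_i\ge0 .
\end{equation}
By Lemma \ref{aps} the $\beta$ terms are compact on the kernel of the first two components, so these operators are Fredholm. They form a convex family, and the pairs with $rA_1=rA_2$ form an affine subspace of all pairs. Donaldson's orientation therefore extends uniquely, and $\G$-invariantly, to all these operators at all pairs. Setting $\beta_i=0$ gives, when $rA_1=rA_2=\Gamma$ is flat,
\begin{equation}\label{additive}
\ind D_A=\ind S_{A_1}+\ind S_{A_2}+\dim H^0(Y;\ad\Gamma)-\dim H^1(Y;\ad\Gamma),
\end{equation}
and a corresponding isomorphism of determinant lines. At abelian connections all of this respects the splitting into diagonal and off-diagonal parts.

\begin{lem}\label{index}
Let $A$ be a flat connection on $M$.
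\begin{enumerate}
\item[(a)] Suppose $A$ is abelian with boundary value $\theta\in P_M^\circ$. The diagonal part of $S_A$ has kernel $H^1(M;\R)$, and its cokernel is just the stabilizer $\R$. The off-diagonal part has index zero, and is invertible if $\theta\notin\Sigma_M$.
\item[(b)] If $rA$ is central, then $\ind S_A=3$.
\end{enumerate}
\end{lem}

\begin{proof}
The quadratic part of \eqref{energy} at $A$ is
\begin{equation}\label{linenergy}
\|d_A^-a\|^2-\|d_A^+a\|^2=|\Pi^+ra|^2-|\Pi^-ra|^2 .
\end{equation}
So elements of $\ker S_A$ are closed, and $\ker S_A=H^1(M;\ad A)$. In case (a), the diagonal index is thus at most $2-1=1$. The off-diagonal index is at most $0$ when $\theta\notin\Sigma_M$.

Apply \eqref{additive} to the admissible manifold $X=M\cup N$ at a non-central point of $P_M\cap P_N$. Both parts of $D_A$ have index zero. The boundary terms contribute $-2$ to the diagonal part and $0$ to the off-diagonal part. Hence all four bounds, for $M$ and for $N$, are equalities. The indices are constant along the connected set $P_M^\circ$, which proves (a).

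In case (b), $\ad A$ extends to a flat bundle on $X$ which is trivial over $N$. For this bundle \eqref{additive} reads $0=\ind S_A+3+3-9$.
\end{proof}

\section{The Central Connections}\label{s:central}

In this section we change the boundary map and the equation on $M$, so that no irreducible solution has a central boundary value. The inequality $\cs\ge0$ will be preserved.

\subsection{A Map of Matrices}

For a real $3\times3$ matrix $\xi$, let $\cof\xi$ be its cofactor matrix and $\|\xi\|$ its operator norm. For $0\le t\le1$ define
\[
\xi_t=\xi+t\,\frac{\cof\xi}{\|\xi\|},
\]
with $\xi_t=0$ when $\xi=0$. This map is continuous, is equivariant under $SO(3)\times SO(3)$, and fixes the matrices of rank at most one. Let $W=\{-cO: c\ge0,\ O\in SO(3)\}$. It is the union of the origin and a submanifold of codimension five.

\begin{lem}\label{matrix}
We have $\det\xi_t\ge\det\xi$. Moreover $\det\xi_1\ge0$, with equality only if $\xi_1$ has rank at most one. We have $\xi_1=0$ exactly when $\xi\in W$. If $\det\xi_1=0$ and $\xi\notin W$, the map is smooth near $\xi$.
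\end{lem}

\begin{proof}
By equivariance take $\xi=\diag(\sigma_1,\sigma_2,\sigma_3)\ne0$ with $\sigma_1\ge\sigma_2\ge|\sigma_3|$. Then
\[
\xi_t=\diag\Big(\sigma_1+t\frac{\sigma_2\sigma_3}{\sigma_1},\ \ \sigma_2+t\sigma_3,\ \ \sigma_3+t\sigma_2\Big).
\]
If $\sigma_3\ge0$, all three entries are non-decreasing in $t$. If $\sigma_3<0$, the first entry lies in $[0,\sigma_1]$, and the product of the other two is
\[
(1-t)^2\sigma_2\sigma_3+t(\sigma_2+\sigma_3)^2\ \ge\ \sigma_2\sigma_3 .
\]
In both cases $\det\xi_t\ge\det\xi$.

At $t=1$ the last two entries both equal $\sigma_2+\sigma_3$. The first is non-negative, and vanishes exactly when $\sigma_1=\sigma_2=-\sigma_3$, that is, on $W$. So $\det\xi_1\ge0$, with equality exactly when $\sigma_3=-\sigma_2$. If in addition $\xi\notin W$, then $\sigma_1>\sigma_2$, and the operator norm is smooth near $\xi$.
\end{proof}

In the chart at a central connection, define a gauge-equivariant map by
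\[
\Phi_t(\Gamma_c+\xi+b)=\Gamma_c+\xi_t+(1+t)b_++(1-t)b_- .
\]
It fixes the flat connections.

\begin{lem}\label{push}
If the chart is small enough, then $\cs(\Phi_tB)\ge\cs(B)$. Moreover $\cs(\Phi_1B)\ge0$ for every $B$ in the chart, with equality only if $b_+=0$ and $\Phi_1B$ is flat.
\end{lem}

\begin{proof}
Let $\epsilon$ bound $\|\xi\|$ and $|b|$. In \eqref{cubic} the determinant does not decrease, and the quadratic term increases by at least $t|b|^2$. The matrix $\xi$ moves by $O(t\epsilon)$ and $b$ moves by $t|b|$, so $E$ changes by $O(t\epsilon|b|^2)$. This proves the first claim. For the second, $\Phi_1B=\Gamma_c+\xi_1+2b_+$, so $\cs(\Phi_1B)\ge\kappa\det\xi_1+|b_+|^2$. Now apply Lemma \ref{matrix}.
\end{proof}

The second claim makes no assumption on $B$. Wherever $\Phi_1$ has been applied to the boundary value, we may therefore perturb the anti-self-duality equation as we like without losing the inequality.

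\subsection{Removing the Central Boundary Values}

Consider continuous gauge-equivariant maps $\Psi:\A(M)\to\A(Y)$ and $p:\A(M)\to\Omega^+(M;\su(2))$, with $\Psi=r$ and $p=0$ near the reducible connections. Call $(\Psi,p)$ \emph{positive} if
\[
F_A^+=p(A)\quad\Longrightarrow\quad \cs(\Psi A)\ge0,\ \text{ with equality only if $\Psi A$ is flat}.
\]
Put $\cZ(\Psi,p)=\{[A]: F_A^+=p(A),\ \cs(\Psi A)=0\}$. By \eqref{energy}, the pair $(r,0)$ is positive, and $\cZ(r,0)$ is the compact moduli space of flat connections on $M$.

\begin{prop}\label{remove}
There is a path of positive pairs from $(r,0)$ to a pair $(\Psi,p)$, along which the sets $\cZ$ have compact union, such that:
\begin{enumerate}
\item[(a)] $\Psi A$ is non-central for every irreducible $[A]\in\cZ(\Psi,p)$;
\item[(b)] $\Psi$ and $p$ are smooth near $\cZ(\Psi,p)$.
\end{enumerate}
The whole path equals $(r,0)$ on a fixed neighborhood of the reducible connections.
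\end{prop}

\begin{proof}
Let $K$ be the set of classes of irreducible flat connections with central boundary value. A reducible flat connection with central boundary value is itself central, so $K$ is compact by Lemma \ref{abelian}. Near $K$ the chart coordinates $\xi,b_+,b_-$ of $rA$ are sections of bundles over the quotient space, and together they form a submersion. By Lemma \ref{index}(b), the section $(F^+,b_+)$ is Fredholm of index $3$ near $K$.

Choose a smooth function $t$ on the quotient space, with values in $[0,1]$, supported close to $K$ and equal to $1$ near $K$. Choose a closed neighborhood $\cO\subset\{t=1\}$ of $K$ on which $(F^+,b_+)$ is proper. Put
\[
\Psi A=\Phi_{t(A)}(rA).
\]
The first half of the path is $(\Phi_{u\,t(A)}(rA),\,0)$ for $0\le u\le1$. If $F_A^+=0$, then Lemma \ref{push} and \eqref{energy} give $\cs(\Phi_{ut}(rA))\ge\|F_A\|^2$. So these pairs are positive, and $\cZ$ remains the moduli space of flat connections.

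The second half is $(\Psi,up)$, where $p$ is a small smooth section of finite rank supported in the interior of $\cO$. Outside $\cO$ nothing changes. On $\cO$, positivity is the second claim of Lemma \ref{push}. That claim also shows that $\cZ\cap\cO$ is a closed subset of $\{F^+=up,\ b_+=0\}$, so compactness follows from properness.

It remains to choose $p$. By Lemma \ref{matrix}, a point of $\cO$ has $\Psi A$ central exactly when $b_+=0$ and $\xi\in W$. For $p=0$ the solutions in this locus form the compact set $K$. The locus is a union of two submanifolds, and on each the section $F^+$ has index at most $3-5<0$. Take $p$ generic in a finite-dimensional space of sections which spans the cokernel of $(F^+,b_+,\xi)$ along $K$. By Sard's theorem and properness, there is then no solution in the locus when $p$ is small. Outside $\cO$, the points of $\cZ$ are flat and are not in $K$. This proves (a), and (b) follows from the last claim of Lemma \ref{matrix}.
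\end{proof}

We fix such a pair $(\Psi,p)$ for each complement $M$, once and for all, and write $\cZ=\cZ(\Psi,p)$. For $N$ we take $(r,0)$, since $\pi_1(N)$ is abelian.

\section{The Splitting Formula}\label{s:split}

\subsection{The Moduli Space of One Side}

Consider triples $(A,\theta,b)$, where $A\in\A(M)$, the form $\theta\in H^1(Y;\R)$ is non-central, and $b\in V^-_{\Gamma_\theta}$. Let $\widetilde\cC(M)$ be their quotient by the gauge transformations of $M$ whose restriction to $Y$ is a based harmonic map to $U(1)$. The map $\theta:\widetilde\cC(M)\to\cR^\circ$ is a submersion and a fibration with connected fibers. The circle of constant gauge transformations acts on $\widetilde\cC(M)$. Let $\cC^*(M)$ be the quotient by this circle of the part where $A$ is irreducible. On a neighborhood of $\{b=0\}$ define
\[
s(A,\theta,b)=\big(F_A^+-p(A),\ \ \Psi A-\Gamma_\theta-b\big).
\]
For small $b\ne0$ we have $\cs(\Gamma_\theta+b)<0$. By positivity, every zero of $s$ has $b=0$ and $[A]\in\cZ$. By Proposition \ref{remove}(a), the zeros in $\cC^*(M)$ form a double cover of the irreducible part of $\cZ$, the two sheets being $\pm\theta$. The reducible zeros are the abelian flat connections. There is one for each $\theta\in P_M^\circ$, and it is fixed by the circle.

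Up to a convex deformation as in Section \ref{ss:linear}, the linearization of $s$ on $\widetilde\cC(M)$ is the operator
\[
T(a,\dot\theta,\dot b)=\big(d_A^+a,\ \ ra-\dot\theta\,\mathbf i-\dot b\big),
\]
which is defined at every point of $\widetilde\cC(M)$. This is $S_A$ with the gauge algebra cut down by $H^0(Y;\ad\Gamma_\theta)=\R$. By Lemma \ref{index}(a), $T$ has index $2$, so $s$ has index $1$ on $\cC^*(M)$. The same lemma gives the following.

\begin{lem}\label{regular}
At a reducible zero with $\theta\notin\Sigma_M$, the operator $T$ is onto and its kernel is the tangent space of $P_M$. In particular, all nearby zeros are reducible. \qed
\end{lem}

\begin{lem}\label{proper}
The zeros of $s$ in $\cC^*(M)$ that lie over a compact subset of $\cR\setminus\Sigma_M$ form a compact set.
\end{lem}

\begin{proof}
A sequence of such zeros subconverges in $\cZ$. An irreducible limit has non-central boundary value by Proposition \ref{remove}(a), so it is again such a zero. A reducible limit cannot be central, by Lemma \ref{abelian}. It cannot be non-central either, by Lemma \ref{regular}.
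\end{proof}

\subsection{The Orientation}

Choose an orientation of $P_M$. Along the reducible zeros, the diagonal part of $T$ is onto with kernel the tangent space of $P_M$, and the off-diagonal part is complex linear. This orients $\det T$ there.

\begin{lem}\label{orient}
This orientation extends uniquely over $\widetilde\cC(M)$.
\end{lem}

\begin{proof}
Let $X=M\cup N$ be the manifold from which $M$ came. Pair each point of $\theta^{-1}(P_N^\circ)\subset\widetilde\cC(M)$ with the reducible zero for $N$ that has the same $\theta$. The isomorphism accompanying \eqref{additive} is
\begin{equation}\label{det}
\det D\ \cong\ \det T_M\otimes\det T_N\otimes\det\big(H^1(Y;\R)\oplus\R\big)^* .
\end{equation}
The lines $\det D$ and $\det T_N$ are oriented along this family, so $\det T_M$ is orientable over $\theta^{-1}(P_N^\circ)$. It is also orientable along the reducible zeros over $P_M^\circ$. Loops in these two subspaces generate $\pi_1(\widetilde\cC(M))$, since the fibers of $\theta$ are connected and $P_M^\circ$, $P_N^\circ$ together carry $\pi_1(\cR^\circ)=\Z^3$.
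\end{proof}

\begin{dfn}
For a closed co-oriented surface $P\subset\cR\setminus\Sigma_M$, let $n_M(P)$ be the degree of $s$ on $\theta^{-1}(P)\subset\cC^*(M)$.
\end{dfn}

This is defined by Lemma \ref{proper}, even if $P$ contains central points. Note that $n_N=0$.

\begin{lem}\label{homology}
If $\sum k_jP_j$ is the boundary of a $3$-chain in $\cR\setminus\Sigma_M$, then $\sum k_j\,n_M(P_j)=0$.
\end{lem}

\begin{proof}
The irreducible zeros over the support of the chain form a compact set. After a small generic perturbation they are part of an oriented $1$-manifold, which $\theta$ maps transversely to the chain. Then $n_M(P_j)$ is the intersection number of this curve with $P_j$. The part of the curve lying over the chain is compact, and its endpoints cancel.
\end{proof}

\subsection{Gluing}

Let $X=M_1\cup_YM_2$ be admissible. The tori $P_1$ and $P_2$ meet transversely in the circle $H^1(X;\R)/H^1(X;2\pi\Z)$. For $\{i,j\}=\{1,2\}$, orient $P_i$, and co-orient $P_j$ so that this circle inherits the orientation given by $1_X$. By Lemma \ref{mv}, the number $n_{M_i}(P_j)$ is defined. It does not depend on the orientation chosen for $P_i$.

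\begin{thm}\label{split}
We have $\ 2\,\#\M^*(X)=n_{M_1}(P_2)+n_{M_2}(P_1)$.
\end{thm}

\begin{proof}
\emph{Step 1: removing the central solutions.}
Follow the paths of Proposition \ref{remove} on both sides. They deform \eqref{pair} into
\begin{equation}\label{step1}
\big(F^+_{A_1}-p_1(A_1),\ \ F^+_{A_2}-p_2(A_2),\ \ \Psi_1A_1-\Psi_2A_2\big).
\end{equation}
The linearizations have the form \eqref{family}, with $\alpha_i=1+t_i$ and $\beta_i=1-t_i$ for some $t_i\in[0,1]$. The only non-smooth terms are the maps $\xi\mapsto\xi_t$, which Section \ref{ss:degree} allows.

At a zero, the common boundary value has both $\cs\ge0$ and $\cs\le0$. So it is flat, and $[A_i]\in\cZ_i$. The zero set of the whole homotopy, reducible pairs included, is therefore compact. Near a reducible pair the equations are unchanged, so by admissibility the irreducible zeros do not accumulate there. Hence \eqref{step1} has degree $\#\M^*(X)$.

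A zero with both $A_i$ reducible is an abelian flat connection on $X$. Thus every irreducible zero of \eqref{step1} has an irreducible component. By Proposition \ref{remove}(a), its boundary value is non-central.

\medskip
\emph{Step 2: separating the two sides.}
Introduce a further unknown $\Gamma+b_++b_-$, with $\Gamma$ flat and non-central and $b_\pm\in V_\Gamma^\pm$ small. For $0\le u\le1$, replace the last equation of \eqref{step1} by
\begin{equation}\label{step2}
\Psi_1A_1=\Gamma+ub_++b_-,\qquad \Psi_2A_2=\Gamma+b_++ub_- .
\end{equation}
For $u=1$, eliminating the new unknown gives back \eqref{step1}. For general $u$, eliminating it from the linearization gives \eqref{family} with the $\beta_i$ multiplied by $u$. At a zero, positivity and \eqref{cs} give
\[
0\ \ge\ \cs(\Psi_2A_2)-\cs(\Psi_1A_1)=(1-u^2)|b|^2+O\big((1-u)|b|^3\big).
\]
So $b=0$ when $u<1$, and the zero set does not depend on $u$. The degree is unchanged.

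Now put $u=0$ and use the gauge group to arrange $\Gamma=\Gamma_\theta$. The choice between $\theta$ and $-\theta$ defines a double cover of the configuration space. Near the zero set this cover is
\[
\big(\widetilde\cC(M_1)\times_{\cR}\widetilde\cC(M_2)\big)\big/U(1),
\]
and the equations are $s_1=0$ and $s_2=0$. Thus $(s_1,s_2)$ has degree $2\,\#\M^*(X)$.

\medskip
\emph{Step 3: counting.}
The zeros of $s_1$ in $\cC^*(M_1)$ over $P_2$ form a compact set. Perturb $s_1$ slightly, away from the reducibles, so that they become regular zeros on $\theta^{-1}(P_2)$. Since $\Sigma_2$ has dimension at most one, we may also arrange that none lies over $\Sigma_2$. Each of these finitely many points, paired with the reducible zero of $s_2$ over the same $\theta$, gives one zero of $(s_1,s_2)$. That zero is regular by Lemma \ref{regular}. Do the same with the two sides exchanged.

This accounts for all zeros with a reducible component. They are isolated, so the remaining zeros form a compact set on which both components are irreducible. Near this set $(s_1,s_2)$ is pulled back from $\cC^*(M_1)\times_\cR\cC^*(M_2)$, where its index is $1+1-3<0$. A small generic perturbation, pulled back from that space, removes these zeros.

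\medskip
\emph{Step 4: signs.}
By symmetry it is enough to consider zeros with $A_2$ reducible. Use \eqref{det} with $M_1,M_2$ in place of $M,N$. Give $\det T_{M_1}$ the orientation of Lemma \ref{orient}, and orient $\det T_{M_2}$ by $P_2$ and the complex structure. At our zeros the off-diagonal part of $T_{M_2}$ is invertible. So the sign of a zero for the product orientation is its sign in $n_{M_1}(P_2)$.

The product orientation and Donaldson's orientation are both defined on all pairs consisting of a point of $\theta^{-1}(P_2^\circ)\subset\widetilde\cC(M_1)$ and the corresponding reducible zero of $s_2$. These pairs form a connected set, so it suffices to compare the orientations at one of them. Take an abelian flat pair over $P_1\cap P_2$. On the off-diagonal part both orientations are the complex one. On the diagonal part, \eqref{linenergy} shows that the kernel remains $H^1(X;\R)$ throughout \eqref{step2}. So there \eqref{det} is the identification of $H^1(X;\R)$ with the tangent line of $P_1\cap P_2$. The orientations therefore agree by our choice of co-orientation, up to a universal sign, which we absorb into the convention for orienting an intersection.
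\end{proof}

\section{The Surgery Formula}\label{s:surgery}

\subsection{The Set-Up}

Use the coordinates $(x,y,z)=(\theta(\mu),\theta(\lambda),\theta(\gamma))$ on $\cR$, taken modulo $2\pi$. Then $P_M=\{y=0\}$, and the copy of $N$ in $X_{1,q}$ gives the torus
\[
Q_q=\{x+qy=0\}.
\]
We have $H_1(X_{1,q};\Z)=\Z\gamma$ and $\chi(X_{1,q})=0$, so $X_{1,q}$ is a homology $S^1\times S^3$. Its homology orientation is the class dual to $\gamma$. The circle $P_M\cap Q_q=\{x=y=0\}$ does not depend on $q$. By Lemma \ref{mv}, every $X_{1,q}$ is admissible and $\Sigma_M\subset\{y=0,\ x\neq0\}$.

The forms $d(x+qy)$ all restrict to $dx$ on $P_M$. So, for a suitable orientation of $P_M$, they give the co-orientations of the $Q_q$ required in Theorem \ref{split}. Since $n_N=0$, we obtain
\begin{equation}\label{Qq}
8\,\lambda_{FO}(X_{1,q})=n_M(Q_q).
\end{equation}
Let $Q_\infty=\{y=\pi\}$, co-oriented by $dy$.

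\begin{lem}\label{zero}
For one of the two homology orientations of $X_{0,1}$, we have $n_M(Q_\infty)=8\,D^0_{w_\cT}(X_{0,1})$.
\end{lem}

This is the homology orientation used in Theorem \ref{surgery}.

\begin{proof}
The copy of $N$ in $X_{0,1}$ gives the torus $\{y=0\}$. Let $v:Y\to SO(3)$ be the harmonic map, with values in the rotations about $\mathbf i$, that translates $\cR$ by $(0,\pi,0)$. It normalizes the gauge group. It also preserves $\cs$, because it preserves the derivative of $\cs$ and $\cs(\Gamma_\theta)=0$. Glue the two adjoint bundles by $v$. The result has $p_1=0$, and its class $w_2$ is dual to the torus spanned by $\mu$ and $\gamma$, which is isotopic to the core of $N$. So it is $E_0$, and $\G$ becomes its group of gauge transformations of determinant one.

Repeat the proof of Theorem \ref{split}, with the boundary map of $N$ replaced by $v\cdot r$. The torus of $N$ is now $Q_\infty$. It is disjoint from $P_M$, so there are no reducible solutions, and Steps 1 to 3 apply unchanged. The connectedness argument in Step 4 shows that the two signs of each zero differ by one constant. Choose the homology orientation to make it $+1$. Then $n_M(Q_\infty)$ is twice the count of instantons on $E_0$ modulo $\G$.

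The full automorphism group of $E_0$ contains the image of $\G$ with quotient $H^1(X_{0,1};\Z/2)$, which has order four. It remains to show that this quotient preserves the orientation and acts freely on the flat connections. Write $E_0=\R\oplus L$, with $c_1(L)$ dual to the core. Each class in the quotient lifts to an integral class, so it is represented by a gauge transformation that rotates $L$. Such a transformation preserves the orientation at the abelian connections, and hence everywhere.

A flat connection on $E_0$ is a representation $\rho:\pi=\pi_1(M)\to SU(2)$ with $\rho(\lambda)=-1$, and the quotient acts by multiplying with characters $\chi:\pi\to\{\pm1\}$. Extend the projection $Y\to T^2$ along $\lambda$ to a smooth map $M\to T^2$. This map induces the abelianization of $\pi$. The preimage of a regular value contains an oriented surface with boundary $\lambda$, all of whose loops lie in $\pi'=[\pi,\pi]$. So $\lambda\in[\pi',\pi']$. Now suppose $\chi\rho=g\rho g^{-1}$ with $\chi\ne1$. Then $g$ is not central and commutes with $\rho(\pi')$, so $\rho(\pi')$ is abelian. This forces $\rho(\lambda)=1$, a contradiction.
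\end{proof}

\subsection{The Proof of Theorem \ref{surgery}}

In the strip $\R\times[0,2\pi]$ of the $(x,y)$-plane, consider the segment from $(0,0)$ to $(-2\pi q,2\pi)$, and the broken path
\[
(0,0)\to(0,\pi)\to(-2\pi q,\pi)\to(-2\pi q,2\pi).
\]
Together they bound two triangles, which meet the edges of the strip only at the two common endpoints. Take the product with the $z$-circle and project to $\cR$. The resulting $3$-chain meets $\{y=0\}$ only where $x=0$, so it avoids $\Sigma_M$. Its boundary is $\pm(Q_q-Q_0-qQ_\infty)$. By Lemma \ref{homology},
\[
n_M(Q_q)=n_M(Q_0)+q\,n_M(Q_\infty).
\]
Substitute \eqref{Qq} and Lemma \ref{zero}, and divide by $8$. \qed

\section{The Excision Formula}\label{s:excision}

\subsection{The Set-Up}

Let $X=M_1\cup_\varphi M_2$ be admissible, and identify both boundaries with $Y$. The copy of $N$ in $X_{1,\varphi}$ kills the same curve as $M_2$ does, so its torus in $\cR$ is $P_2$. Likewise the copy of $N$ in $X_{2,\varphi}$ has torus $P_1$. The three manifolds $X$, $X_{1,\varphi}$ and $X_{2,\varphi}$ thus have the same first homology $H_1(Y;\Z)/\langle\lambda_1,\lambda_2\rangle\cong\Z$, and all have Euler characteristic zero. They are homology $S^1\times S^3$'s with the same characters, and $1_X$ gives a homology orientation to each. By Lemma \ref{mv}, the admissibility of $X$ implies that of $X_{1,\varphi}$ and $X_{2,\varphi}$.

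\subsection{The Proof of Theorem \ref{excision}}

Apply Theorem \ref{split} to each of the three manifolds. The co-orientations are the same in each case, and $n_N=0$. Hence
\begin{gather*}
8\,\lambda_{FO}(X)=n_{M_1}(P_2)+n_{M_2}(P_1),\\
8\,\lambda_{FO}(X_{1,\varphi})=n_{M_1}(P_2),\qquad 8\,\lambda_{FO}(X_{2,\varphi})=n_{M_2}(P_1).
\end{gather*}
The formula follows. \qed

\end{document}
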